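# Sharp global stability domains in a fractional reaction-diffusion system with cubic nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the cubic activator–inhibitor system with Caputo time derivatives of order $0<\alpha<2$. We find the domain of parameters in which the homogeneous state attracts all solutions, for every value of the external parameter and every spatial region. It is given by two explicit inequalities, one for the ratio of characteristic times and one for the ratio of characteristic lengths. Both are sharp, and up to its boundary this domain coincides with the corresponding domain of linear stability. For orders above a number $\alpha_1<1$, the sharp domain is also found for each fixed region. For $\alpha\ne1$ we obtain the exact power law of relaxation. For $1<\alpha<2$ we also give an explicit condition under which all solutions approach the set of stationary structures, whatever the diffusion lengths.

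## 1. Introduction

Activator–inhibitor systems are basic models of self-organization. Their parameter space is usually divided into regimes by linearizing at a homogeneous state. Such a division concerns small perturbations only, since a linearly stable state may coexist with oscillations or patterns of large amplitude.

With fractional time derivatives, the order $\alpha$ becomes another bifurcation parameter. Gafiychuk, Datsko and Meleshko [1] found the linear instability domains of the cubic model for $0<\alpha<2$ and explored its nonlinear regimes numerically. Further linear analysis, based on or extending Matignon's criterion [2], is given in [3,4]. For $0<\alpha<1$, linearization was justified near an equilibrium in [5] for ordinary equations and in [6] for reaction-diffusion systems.

Global results usually rely on a Lyapunov function and a fractional chain-rule inequality [7,8]. That inequality is restricted to $\alpha\le1$. A function that decreases along the vector field also proves stability at $\alpha=1$, so it cannot reach the parameters that memory stabilizes. The classical case $\alpha=1$ admits other Lyapunov functionals [9,10], and we claim novelty only for $\alpha\ne1$.

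Our goal is the global stability domain of the system of [1],

$$\tau_1D^\alpha n_1=l^2\Delta n_1+n_1-n_1^3/3-n_2,\tag{1}$$

$$\tau_2D^\alpha n_2=L^2\Delta n_2-n_2+\beta n_1+\mathcal A,\tag{2}$$

in a region $\Omega$ of dimension at most three, with either

(i) Neumann conditions on a bounded smooth domain, or

(ii) periodic conditions on a box.

Here $\tau_1,\tau_2,l,L>0$, $\beta>1$ and $\mathcal A\in\mathbb R$. Put $q=0$ for $\alpha\le1$ and $q=1$ for $\alpha>1$, and let $\sigma=\alpha-q$. The Caputo derivative is

$$D^\alpha n(t)=\frac1{\Gamma(1-\sigma)}\int_0^t\frac{n^{(q+1)}(\xi)}{(t-\xi)^{\sigma}}\,d\xi,\qquad D^1=\partial_t .$$

Initial values, and initial velocities if $\alpha>1$, are arbitrary in $H^1(\Omega)$.

We show that if the homogeneous state is linearly stable for all $\mathcal A$ and $\Omega$, then it is globally asymptotically stable for all $\mathcal A$ and $\Omega$. For $\alpha\ge\alpha_1$ the same holds in each fixed $\Omega$. The thresholds are (6) and (7) below, and the precise statement is Theorem 1. This is an implication of the kind conjectured by Kalman [11], which fails for general systems even at integer order [12].

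We use the multiplier method for monotone nonlinearities of Zames and Falb [13] and Cho and Narendra [14], together with passivity and exponential weighting [15]. Multiplier criteria were applied to finite-dimensional fractional systems in [16]. Two further steps are needed here. We construct one multiplier that is exact at the stability boundary and serves all spatial modes. We also control the memory of the initial data, which need not be square integrable in time.

## 2. Linear stability analysis

Measure time in units of $\tau_2^{1/\alpha}$ and length in units of $L$, and keep the name $\Omega$ for the rescaled region. Set

$$\tau=\tau_1/\tau_2,\qquad d=l^2/L^2,\qquad\theta=\alpha\pi/2 .$$

The homogeneous state is unique. Its first component $\bar n$ solves $(\beta-1)\bar n+\bar n^3/3+\mathcal A=0$ and takes every real value as $\mathcal A$ varies. The deviation $y=(u,v)$ from this state satisfies

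$$\tau D^\alpha u=d\Delta u+u-G(u)-v,\qquad D^\alpha v=\Delta v-v+\beta u,\tag{3}$$

where $G(u)=\big((\bar n+u)^3-\bar n^3\big)/3$ is increasing.

Let $0=\mu_0<\mu_1\le\dots$ be the eigenvalues of $-\Delta$, and write $b=1+\mu$. On a mode $\mu$, the linearized operator $\widehat F$ acts as the matrix

$$F(\mu)=\begin{pmatrix}(1-\bar n^2-d\mu)/\tau&-1/\tau\\ \beta&-b\end{pmatrix}.$$

Its eigenvalues are the roots of $H(\lambda,\mu)+\bar n^2=0$, where

$$H(z,\mu)=\tau z+d\mu-1+\frac{\beta}{z+b}.\tag{4}$$

Following [2], the state is *linearly stable* if no $F(\mu_j)$ has an eigenvalue in the closed sector $|\arg\lambda|\le\theta$, the origin included.

For $\mu=0$ the determinant is positive. Hence there is an eigenvalue with $|\arg\lambda|<\theta$ exactly when

$$\frac{\operatorname{tr}F}{2\sqrt{\det F}}=\frac{1-\tau-\bar n^2}{2\sqrt{\tau(\beta-1+\bar n^2)}}>\cos\theta .\tag{5}$$

Equality puts the eigenvalues on the boundary of the sector.

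Define $\alpha_c\in(1,3/2)$ by $\sin^2(\alpha_c\pi/2)=\beta/(2\beta-1)$, and put

$$\tau_*=\begin{cases}\Big(\sqrt{1+(\beta-1)\cos^2\theta}-\sqrt{\beta-1}\,\cos\theta\Big)^2,&0<\alpha\le\alpha_c,\\[2mm] \beta/\sin^2\theta,&\alpha_c\le\alpha<2.\end{cases}\tag{6}$$

This is an increasing function of $\alpha$. It equals $1$ at $\alpha=1$ and $2\beta-1$ at $\alpha_c$.

If $\tau<\tau_*$, then (5) holds for some $\mathcal A$. Indeed, at $\bar n=0$ the left side of (5) decreases in $\tau$, and it equals $\cos\theta$ at the value in the first line of (6). So $\bar n=0$ works when $\alpha\le\alpha_c$, and also when $\alpha>\alpha_c$ and $\tau\le2\beta-1$. In the remaining case take $\bar n^2=\tau+1-2\beta$. The left side becomes $-\sqrt{1-\beta/\tau}$, which exceeds $\cos\theta$. For $\tau=\tau_*$ these choices give equality.

Stationary instability is governed by the sign of $H(0,\mu)$. Put

$$d_\Omega=\max_{j\ge1}\frac{1+\mu_j-\beta}{\mu_j(1+\mu_j)},\qquad d_*=\max_{\mu>0}\frac{1+\mu-\beta}{\mu(1+\mu)}=\big(\sqrt\beta-\sqrt{\beta-1}\big)^2 .\tag{7}$$

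Then $0<d_\Omega\le d_*$, with equality for an interval of suitable length. All the numbers $H(0,\mu_j)$ are positive exactly when $d>d_\Omega$. If $d\le d_\Omega$ and $\mathcal A=0$, some $F(\mu_j)$ has a nonpositive determinant, and so a nonnegative eigenvalue.

We conclude that linear stability for all $\mathcal A$ requires $\tau>\tau_*$ and $d>d_\Omega$. Linear stability for all $\mathcal A$ and $\Omega$ requires $\tau>\tau_*$ and $d>d_*$.

## 3. Solutions of the fractional ordinary differential equations

Homogeneous solutions of (3) obey $D^\alpha y=F(0)y+Q(y)$, with $Q(y)=O(|y|^2)$ near zero. From now on, $c$ and $C$ denote positive constants that may change from line to line.

We first check that (5) implies nonlinear instability for all $0<\alpha<2$. For $\alpha<1$ this is known [5]. Let $\lambda=s_0^\alpha$ be an eigenvalue with $\operatorname{Re}s_0>0$, and let $\ell$ be a left eigenvector. Suppose that zero is stable. Take a small initial value $y_0$, with zero initial velocity if $\alpha>1$. The Laplace transform gives

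$$(s^\alpha-F(0))\,\hat y=s^{\alpha-1}y_0+\widehat{Q(y)},\qquad\operatorname{Re}s>0.\tag{8}$$

Choose $0<\varepsilon\le\frac12\operatorname{Re}s_0$ so that $s^\alpha-F(0)$ is invertible on the line $\operatorname{Re}s=\varepsilon$. By Plancherel's theorem,

$$\|e^{-\varepsilon t}y\|_{L^2}\le C|y_0|+C\sup|y|\;\|e^{-\varepsilon t}y\|_{L^2}.$$

Stability makes $\sup|y|$ small, so $\|e^{-\varepsilon t}y\|_{L^2}\le C|y_0|$. Applying $\ell$ to (8) at $s=s_0$ now gives $|\ell y_0|\le C|y_0|^2$. This is false for small multiples of a real vector outside $\ker\ell$. Thus **for $\tau<\tau_*$ the homogeneous state is nonlinearly unstable for some $\mathcal A$.**

For the converse, we show that the curve $H(z,0)$, with $z=re^{i\theta}$ and $r\ge0$, lies on one side of a line through the origin. The case $\alpha\ge\alpha_c$ is simpler and is treated in Section 4.1.

Let $\alpha<\alpha_c$, and let $H_*$ be the function (4) with $\tau=\tau_*$. Then

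$$H_*(z,0)=\tau_*\frac{(z-z_0)(z-\bar z_0)}{z+1},\qquad z_0=r_0e^{i\theta},\quad r_0^2=\frac{\beta-1}{\tau_*},\quad 2r_0\cos\theta=\frac{1-\tau_*}{\tau_*}.$$

Write $1+z_0=\rho e^{i\varphi}$ with $0<\varphi<\theta$, and put $\psi=\theta-\varphi$. Then $\rho^2=\beta/\tau_*$ and $r_0+e^{i\theta}=\rho e^{i\psi}$. Consequently

$$\rho\cos\varphi=\frac{1+\tau_*}{2\tau_*}>0,\qquad \rho\cos\psi=\frac{2\beta-1-\tau_*}{2\tau_*r_0}>0,\qquad\rho\sin\psi=\sin\theta .\tag{9}$$

Since $\rho e^{-i\psi}(z-z_0)=(r-r_0)(1+z_0)$, we have

$$\rho\operatorname{Re}\big[e^{-i\psi}H_*(z,0)\big]=\tau_*(r-r_0)\Big[1+r_0\cos\theta-\frac{\rho^2(1+r\cos\theta)}{|z+1|^2}\Big].$$

Over the common denominator $|z+1|^2$, the numerator of the bracket is $(r-r_0)\,[\,r(1+r_0\cos\theta)+r_0+\cos\theta\,]$. We arrive at the identity

$$\operatorname{Re}\big[e^{-i\psi}H_*(z,0)\big]=\tau_*\frac{(r-r_0)^2(r\cos\varphi+\cos\psi)}{|z+1|^2}\ge0 .\tag{10}$$

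The next section derives global stability from it. Homogeneous solutions do not depend on $d$, so the result will cover the ordinary equations for every $\tau>\tau_*$.

## 4. Global dynamics and pattern formation

In Sections 4.1, 4.3 and 4.4 we assume

$$\tau>\tau_*,\quad\text{and either}\quad d>d_*\quad\text{or}\quad(d>d_\Omega\ \text{and}\ \alpha\ge\alpha_1).\tag{S}$$

Here $\alpha_1=\alpha_1(\beta)\in(0,1)$ is the order at which equality holds in

$$(\beta-1+\beta\tau_*)\sin\theta\ge\sqrt{\beta/\tau_*}.\tag{11}$$

On $0<\alpha\le1$, the left side increases from $0$ to $2\beta-1$ and the right side decreases to $\sqrt\beta$. So $\alpha_1$ is well defined. On $[1,\alpha_c]$, the left side is at least $\sqrt{\beta(2\beta-1)}$ and the right side is at most $\sqrt\beta$. Hence (11) holds throughout $[\alpha_1,\alpha_c]$.

### 4.1. One inequality for all spatial modes

We prove that there are $\eta>0$ and $0<\psi<\min(\theta,\pi/2)$ such that

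$$\operatorname{Re}\big[e^{-i\psi}H(re^{i\theta},\mu_j)\big]\ge2\eta\,(1+\mu_j+r)\qquad\text{for all }r\ge0,\ j\ge0.\tag{12}$$

For $z=re^{i\theta}$ we have, uniformly in $\mu\ge0$,

$$|z+b|\ge\max(r,b)\sin\theta,\qquad|H(z,\mu)-H(0,\mu)|\le Cr,\qquad\operatorname{Im}H=r\sin\theta\Big(\tau-\frac\beta{|z+b|^2}\Big).\tag{13}$$

If $\alpha\ge\alpha_c$, then (13) gives $\operatorname{Im}H\ge(\tau-\tau_*)r\sin\theta$. Also $\operatorname{Re}H\ge cb-Cr$ at $\mu=\mu_j$, because $d>d_\Omega$. So (12) holds with $\psi$ close enough to $\pi/2$.

If $\alpha<\alpha_c$, take $\psi$ and $\varphi$ from Section 3 and write

$$\operatorname{Re}[e^{-i\psi}H]=W+(\tau-\tau_*)r\cos\varphi+d\mu\cos\psi,\qquad W=\tau_*r\cos\varphi-\cos\psi+\beta\operatorname{Re}\frac{e^{-i\psi}}{z+b}.\tag{14}$$

The left side grows linearly in $r+\mu$, so it suffices to prove that it is positive at every $(r,\mu_j)$. At the origin it equals $(\beta-1)\cos\psi>0$.

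Both $r$ and $\mu$ are real affine functions of the complex variable $1+\mu+re^{i\theta}$. Therefore $W$ is harmonic in this variable, and we can use the minimum principle.

*The case $d>d_*$.* The harmonic function $W+d_*\mu\cos\psi$ is nonnegative on $\mu=0$ by (10), and on $r=0$ by (7). It tends to $+\infty$ as $r+\mu\to\infty$. Hence it is nonnegative for all $r,\mu\ge0$, and (14) is positive.

*The case $d>d_\Omega$, $\alpha\ge\alpha_1$.* For real $\xi$, the point $1/(\xi+e^{-i\theta})$ lies on the circle with centre $i/(2\sin\theta)$ and radius $1/(2\sin\theta)$. For $b\ge\beta$ it follows that

$$\begin{aligned}W(r,\mu)-W(0,\mu)&=r\Big[\tau_*\cos\varphi-\frac\beta{b^2}\operatorname{Re}\frac{e^{-i\psi}}{r/b+e^{-i\theta}}\Big]\\&\ge r\Big[\tau_*\cos\varphi-\frac{1+\sin\psi}{2\beta\sin\theta}\Big]\ge0.\end{aligned}$$

By (9), the last inequality is exactly (11). Thus for $\mu_j\ge\beta-1$ the expression (14) is at least $H(0,\mu_j)\cos\psi>0$.

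For $0\le\mu\le\beta-1$ we have $W(0,\mu)=(\beta/b-1)\cos\psi\ge0$. So $W\ge0$ on all three sides of the half-strip $r\ge0$, $0\le\mu\le\beta-1$, and $W\to+\infty$ along it. Hence $W\ge0$ in the half-strip, and (14) is positive there too. This proves (12).

### 4.2. Solutions and reduction to one equation

Let $X=L^2(\Omega)$, with norm $\|\cdot\|$. Let $B=1-\Delta$ and $V=H^1(\Omega)$, with $\|u\|_V=\|B^{1/2}u\|$. Since $V\subset L^6$, the map $G:V\to X$ is Lipschitz on bounded sets.

Denote the initial value by $y_0=(u_0,v_0)$ and the initial velocity by $y_1=(u_1,v_1)$, with $y_1=0$ if $\alpha\le1$. Put $a=\|y_0\|_V+\|y_1\|_V$. A *solution* is a function $y\in C([0,\infty);V^2)$ whose Fourier coefficients satisfy the Volterra integral form of (3).

We use the following Mittag-Leffler estimates [17, Theorems 1.4 and 1.6], valid for $0<\alpha<2$ and $x\ge0$:

$$|E_{\alpha,1}(-x)|+|E_{\alpha,2}(-x)|\le\frac C{1+x},\qquad|E_{\alpha,\alpha}(-x)|\le\frac C{(1+x)^2}.$$

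Variation of constants with $\mathcal B=\operatorname{diag}(dB/\tau,B)$ turns (3) into

$$y(t)=y^{\rm lin}(t)+\int_0^tK(t-\xi)\,\mathcal F(y(\xi))\,d\xi .\tag{15}$$

Here $K(t)=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha\mathcal B)$, and

$$y^{\rm lin}=E_{\alpha,1}(-t^\alpha\mathcal B)y_0+tE_{\alpha,2}(-t^\alpha\mathcal B)y_1,\qquad\mathcal F(y)=\Big(\frac{(1+d)u-G(u)-v}\tau,\ \beta u\Big).$$

The estimates give

$$\|y^{\rm lin}(t)\|_V\le Ca(1+t)^{-\sigma},\qquad\|K(t)\|_{X\to V}\le Ck(t),\qquad k(t)=\min(t^{\alpha/2-1},t^{-1-\alpha}).\tag{16}$$

All a priori estimates will be made for the Galerkin systems obtained with the projection $P_J$ on the first $J$ modes. A bound in $V$ that is uniform in $J$ makes these systems globally solvable. It also gives, for $J'>J$,

$$\|y^J-y^{J'}\|_V\le o(1)+C\,k*\|y^J-y^{J'}\|_V\qquad(J\to\infty),$$

because $\int_0^\infty\|K(t)(1-P_J)\|_{X\to V}\,dt\to0$. By the singular Gronwall inequality, the approximations converge locally uniformly in $V$ to a solution, and this solution is unique. We omit $J$ and $P_J$ from the notation.

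Extend $u$ to $t<0$ by $p(t)=\chi(t)(u_0+tu_1)$. Here $\chi$ is smooth, $\chi=0$ for $t\le-1$, and $\chi=1$ for $t\ge-1/2$. For functions that vanish for $t\le-1$, let $Z(\partial)$ denote causal convolution with Laplace symbol $Z(s)$. Then

$$\partial^\alpha u=\partial^\alpha p+1_{t>0}D^\alpha u$$

is locally bounded. The Galerkin function $u$ is locally $\alpha$-Hölder if $\alpha\le1$, and $C^1$ if $\alpha>1$.

Put $R(t)=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha B)$. Eliminating $v$ gives, for $t>0$,

$$\tau\partial^\alpha u-d\Delta u-u+\beta R*u+G(u)=f,\qquad f=\tau\partial^\alpha p-v^{\rm lin}+\beta\int_{-1}^0R(t-\xi)p(\xi)\,d\xi .\tag{17}$$

Since $p^{(q+1)}$ is supported in $[-1,-1/2]$, we have $\|f(t)\|\le Ca(1+t)^{-\sigma}$.

We need a form of the standard passivity inequality [15].

**Lemma.** Let $Z$ be analytic for $\operatorname{Re}s>0$, continuous for $\operatorname{Re}s\ge0$, and real for $s>0$. Suppose that $|Z(s)|\le C(1+|s|)^\kappa$ with $\kappa<1$, and that $\operatorname{Re}Z(i\omega)\ge c_1\ge0$ for all real $\omega$. Let $x$ be real and vanish for $t\le-1$, with $x$ and $Z(\partial)x$ in $L^2_{\rm loc}$. Then, for every $T$,

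$$\int_{-1}^Tx\,Z(\partial)x\,dt\ge c_1\int_{-1}^Tx^2\,dt .$$

*Proof.* The Phragmén–Lindelöf theorem, applied to $e^{-Z}$, gives $\operatorname{Re}Z\ge c_1$ in the half-plane. So $(Z-c_1-1)/(Z-c_1+1)$ is analytic and bounded by one. It defines a causal contraction in $L^2$. Hence the norm of $(Z(\partial)-c_1-1)x$ in $L^2(-1,T)$ is at most that of $(Z(\partial)-c_1+1)x$. Expanding the squares gives the claim. ∎

### 4.3. Global attraction

**The multiplier.** Put $\gamma=2\psi/\pi$, so that $0<\gamma<\min(\alpha,1)$. For $\omega\ge0$, $r=\omega^\alpha$ and $\mu=\mu_j$, set

$$\widetilde H=H(re^{i\theta},\mu)-\eta b,\qquad M=(i\omega)^\gamma+\delta(1+qi\omega).$$

By (12), $\operatorname{Re}[e^{-i\psi}\widetilde H]\ge\eta(b+r)$. Its case $r=0$ and (13) give $\operatorname{Re}\widetilde H\ge\eta b-Cr$. From (13) we also get $\omega\operatorname{Im}\widetilde H\ge c\omega r-Cr$. Therefore

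$$\operatorname{Re}(\overline M\widetilde H)\ge\eta\omega^\gamma(b+r)+\delta(\eta b+cq\omega r-Cr).$$

For $r\le\eta/(2C)$, the negative term is absorbed by $\delta\eta b/2$. For larger $r$, it is absorbed by half of the first term, once $\delta>0$ is small. Fix such a $\delta$. Since $\gamma<\alpha$, and $1+\alpha>2$ when $q=1$, we obtain

$$\operatorname{Re}(\overline M\widetilde H)\ge c\,(b+r+|M|^2),\qquad|\widetilde H|\le C(b+r).\tag{18}$$

**Separating the long memory.** For $0<\kappa<1$,

$$s^\kappa=\frac\kappa{\Gamma(1-\kappa)}\int_0^\infty(1-e^{-s\xi})\,\xi^{-1-\kappa}d\xi .\tag{19}$$

So for $0<\kappa\le1$ and $\varepsilon>0$, the difference $(s+\varepsilon)^\kappa-s^\kappa$ is the Laplace transform of a positive measure of mass $\varepsilon^\kappa$. Let $\pi_\varepsilon$ be this measure for $\kappa=\sigma$. For $0<\varepsilon\le1/4$, define

$$\mathcal Hu=\tau\partial^q(\partial+\varepsilon)^\sigma u-d\Delta u-u-\eta Bu+\beta(e^{-\varepsilon t}R)*u,$$

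$$\mathcal Mu=(\partial+2\varepsilon)^\gamma u+\delta(u+qu'),\qquad\widetilde G(u)=G(u)+\eta Bu .$$

Equation (17) becomes

$$\mathcal Hu+\widetilde G(u)=f_\varepsilon:=f+\tau\,\pi_\varepsilon*\partial^qu-\beta\big((1-e^{-\varepsilon t})R\big)*u .\tag{20}$$

The total masses of both kernels on the right tend to zero with $\varepsilon$. For the second kernel this follows from (16) by dominated convergence.

**The linear term.** On each mode, $e^{\varepsilon t}\mathcal Hu$ and $e^{\varepsilon t}\mathcal Mu$ are obtained from $e^{\varepsilon t}u$ by the symbols

$$h(s)=H(s^\alpha,\mu)-\eta b-q\tau\varepsilon s^\sigma,\qquad m(s)=(s+\varepsilon)^\gamma+\delta(1-q\varepsilon)+\delta qs .$$

For $\operatorname{Re}s\ge0$, the three terms of $m$ lie in one closed quadrant. Hence $|m|\ge c(1+|s|^\gamma+q|s|)$, uniformly in $\varepsilon$. In particular, $h/m$ grows with exponent $\alpha-\gamma$ if $q=0$ and $\alpha-1$ if $q=1$. Both exponents are less than one.

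On the imaginary axis, $|m-M|\le C\varepsilon^\gamma$ and $|h-\widetilde H|\le C\varepsilon|M|$. So for small $\varepsilon$, (18) gives $\operatorname{Re}(h/m)\ge c_1>0$, with $c_1$ independent of $\varepsilon$ and $j$.

Apply the Lemma with $Z=h/m$ to each coefficient of $e^{\varepsilon t}\mathcal Mu$. The symbol $q(s-\varepsilon)/m(s)$ is uniformly bounded in the half-plane, so it defines a uniformly bounded causal operator in $L^2$. These two facts give

$$\int_{-1}^Te^{2\varepsilon t}(\mathcal Hu,\mathcal Mu)\,dt\ge c_1\int_{-1}^Te^{2\varepsilon t}\|\mathcal Mu\|^2dt\ge cq\int_{-1}^Te^{2\varepsilon t}\|u'\|^2dt .\tag{21}$$

**The nonlinear term.** The map $\widetilde G$ is the gradient of the convex functional

$$\Phi(u)=\frac\eta2\|u\|_V^2+\int_\Omega\int_0^{u(x)}G(\xi)\,d\xi\,dx\ \ge\ \frac\eta2\|u\|_V^2 .$$

Put $\Psi(t)=\Phi(u(t))$. By (19),

$$(\partial+2\varepsilon)^\gamma u(t)=(2\varepsilon)^\gamma u(t)+\frac\gamma{\Gamma(1-\gamma)}\int_0^\infty\big(u(t)-u(t-\xi)\big)\frac{e^{-2\varepsilon\xi}}{\xi^{1+\gamma}}\,d\xi .$$

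The integral converges absolutely, because $\gamma<\min(\alpha,1)$. Convexity gives

$$(\widetilde G(u(t)),u(t))\ge\Psi(t),\qquad(\widetilde G(u(t)),u(t)-u(t-\xi))\ge\Psi(t)-\Psi(t-\xi).$$

Hence $(\widetilde G(u),\mathcal Mu)\ge\mathcal M\Psi$.

Now $e^{2\varepsilon t}(\partial+2\varepsilon)^\gamma\Psi=\partial^\gamma(e^{2\varepsilon t}\Psi)$. The integral of this function up to $T$ is the fractional integral of order $1-\gamma$ of a nonnegative function, so it is nonnegative. Integrating the term with $\Psi'$ by parts, we get

$$\int_{-1}^Te^{2\varepsilon t}(\widetilde G(u),\mathcal Mu)\,dt\ge\frac\delta2\int_{-1}^Te^{2\varepsilon t}\Psi\,dt+\delta q\,e^{2\varepsilon T}\Psi(T).\tag{22}$$

**Closing the estimate.** Define

$$N(T)=\int_{-1}^Te^{-2\varepsilon(T-t)}\big(\|u\|_V^2+q\|u'\|^2\big)dt+q\|u(T)\|_V^2,$$

with $N=0$ for $T\le-1$. Add the left sides of (21) and (22). On $[-1,0]$ we have $u=p$, and this interval contributes at most $C(a^2+a^4)$. On $[0,T]$ use (20) and Young's inequality. The result is

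$$N(T)\le C(a^2+a^4)e^{-2\varepsilon T}+C_1\int_0^Te^{-2\varepsilon(T-t)}\|f_\varepsilon\|^2dt,$$

where $C_1$ does not depend on $\varepsilon$.

Let $\zeta$ denote any bounded function that tends to zero at $+\infty$ and does not depend on the data or on $J$. Convolution with a finite measure preserves this class.

For a positive measure $\varpi$ of mass $|\varpi|$, we have $\|\varpi*w\|^2\le|\varpi|\;\varpi*\|w\|^2$. Apply this to the two memory terms of $f_\varepsilon$, using the operator norm for the second kernel. Since convolutions commute,

$$N\le(a^2+a^4)\zeta+\varpi_\varepsilon*N,$$

where $\varpi_\varepsilon$ is a positive measure on $[0,\infty)$ whose mass tends to zero with $\varepsilon$. Fix $\varepsilon$ so that this mass is at most $1/2$. As $N$ is locally bounded on the existence interval, iteration gives

$$N\le(a^2+a^4)\sum_{n\ge0}\varpi_\varepsilon^{*n}*\zeta .\tag{23}$$

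The sum is again a function of class $\zeta$. For $\alpha>1$, (23) bounds $\|u(t)\|_V^2$, and (15)–(16) then bound $v$. Thus

$$\|y(t)\|_V^2\le(a^2+a^4)\,\zeta(t).\tag{24}$$

For $\alpha\le1$ one more step is needed. We use the inequality $D^\alpha|x|^2\le2(x,D^\alpha x)$, valid for finite-dimensional $x$ with continuous Caputo derivative [8]. Put $Y=\tau\beta\|u\|_V^2+\|v\|_V^2$. In (3) the cross terms cancel, and

$$(G(u),Bu)=\int_\Omega\big(uG(u)+G'(u)|\nabla u|^2\big)dx\ge0 .$$

It follows that $D^\alpha Y+Y\le C\|u\|_V^2$. The kernel $e_\alpha(t)=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha)$ is nonnegative for $\alpha\le1$, so

$$Y(t)\le Y(0)E_{\alpha,1}(-t^\alpha)+C\int_0^te_\alpha(\xi)\,\|u(t-\xi)\|_V^2\,d\xi .$$

Split the integral at a small $\xi_0$. The part $\xi<\xi_0$ is at most the convolution of $Y$ with a positive kernel of mass at most $1/2$. The other part is at most $C\sum_{n\ge0}(1+n)^{-1-\alpha}N(t-n)$. Using (23) and iterating again gives (24).

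The bound (24) is uniform in $J$. It therefore gives a unique global solution of (3), together with stability and global attraction of the homogeneous state.

### 4.4. The law of relaxation

By (12), $H+\bar n^2$ does not vanish on the rays $\arg\lambda=\pm\theta$ or at $\lambda=0$, for any $\bar n$. For each fixed $j$ and large $\bar n^2$, both eigenvalues of $F(\mu_j)$ are negative. By continuity in $\bar n^2$, (S) implies linear stability for every $\mathcal A$.

In any sector $|\arg\lambda|\le\theta'<\pi$, the diagonal of $\lambda-F(\mu)$ dominates when $|\lambda|+\mu$ is large. Only finitely many modes remain to be considered. So for some $\theta'\in(\theta,\min(\pi,2\theta))$,

$$|(\lambda-F(\mu_j))^{-1}|\le\frac C{1+|\lambda|+\mu_j},\qquad|\arg\lambda|\le\theta'.$$

In this sector we obtain

$$\|(\lambda-\widehat F)^{-1}\|_{X\to V}\le C|\lambda|^{-1/2},\qquad\|(\lambda-\widehat F)^{-1}+\widehat F^{-1}\|_{X\to V}\le C|\lambda| .$$

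Let $S$ be the inverse Laplace transform of $(s^\alpha-\widehat F)^{-1}$. For $n=0,1$, let $S_n$ be that of $s^{\alpha-1-n}(s^\alpha-\widehat F)^{-1}$. Integrate along the rays $\arg s=\pm\theta'/\alpha$, joined by an arc of radius $1/t$. The resolvent bounds and Hankel's formula give $\|S(t)\|_{X\to V}\le Ck(t)$ and, as operators on $V^2$,

$$S_n(t)=-\frac{t^{n-\alpha}}{\Gamma(n+1-\alpha)}\widehat F^{-1}+O(t^{n-2\alpha})\qquad(t\to\infty).$$

The solution satisfies $y=S_0y_0+S_1y_1+S*Q(y)$. Since $y$ is bounded, $\|Q(y)\|\le C\|y\|_V^2$.

Let $\alpha\ne1$. Put $(\nu,y_*)=(\alpha-1,y_1)$ if $y_1\ne0$, and $(\nu,y_*)=(\alpha,y_0)$ otherwise. Then

$$\|y\|_V\le C(1+t)^{-\nu}+C\,k*\|y\|_V^2 .$$

Splitting the integral at $t/2$ shows that $k*(1+t)^{-\kappa}\le C(1+t)^{-\kappa}$ for $0\le\kappa\le1+\alpha$.

By (24), $\|y\|_V$ is as small as we wish after some time $T_0$. The interval $[0,T_0]$ contributes $O((1+t)^{-1-\alpha})$ to the convolution. The rest is absorbed in $\sup_{t\le T}(1+t)^\nu\|y\|_V$. Hence $\|y\|_V=O(t^{-\nu})$, and then

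$$\|S*Q(y)\|_V=O(t^{-\min(2\nu,1+\alpha)})=o(t^{-\nu}).$$

Consequently

$$t^\nu y(t)\longrightarrow-\frac{\widehat F^{-1}y_*}{\Gamma(1-\nu)}\quad\text{in }V^2.\tag{25}$$

The limit is nonzero unless $y\equiv0$.

### 4.5. Stationary structures and the stability domain

We use the classical variational reduction (see, for example, [18]). Stationary solutions of (3) are the pairs $(u,\beta B^{-1}u)$ in which $u$ is a critical point of

$$\mathcal E(u)=\frac d2\|\nabla u\|^2-\frac12\|u\|^2+\frac\beta2(B^{-1}u,u)+\int_\Omega\int_0^{u(x)}G(\xi)\,d\xi\,dx .$$

Since $\int_0^uG\ge u^4/48$, we have $\mathcal E(u)\ge c\|u\|_V^2-C$. The functional is weakly lower semicontinuous, so it attains its minimum.

If $\mathcal A=0$ and $d<d_\Omega$, its quadratic part is negative on some mode. The minimizer is then nonzero. It is nonconstant because the homogeneous state is unique, so global attraction fails. Together with Sections 3 and 4.1–4.4, this proves our main result.

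**Theorem 1.** *Let $\beta>1$ and $0<\alpha<2$, and let $\tau_*$, $d_\Omega$, $d_*$ and $\alpha_1$ be given by (6), (7) and (11).*

*(a) Suppose that $\tau>\tau_*$, and that either $d>d_*$, or $d>d_\Omega$ and $\alpha\ge\alpha_1$. Then, for every $\mathcal A$ and all data in $H^1(\Omega)$, the system (1), (2) has a unique global solution. The homogeneous state is linearly stable and globally asymptotically stable in $H^1(\Omega)$, with the estimate (24). For $\alpha\ne1$, every solution obeys (25).*

*(b) If $\tau<\tau_*$, the homogeneous state is unstable for some $\mathcal A$. If $d<d_\Omega$, a nonconstant stationary solution exists at $\mathcal A=0$.*

By the end of Section 2, linear stability for all $\mathcal A$ and $\Omega$ therefore implies global stability for all $\mathcal A$ and $\Omega$. For $\alpha\ge\alpha_1$ this holds in each fixed region. For $\alpha_1\le\alpha\le\alpha_c$ it is enough to test the single value $\mathcal A=0$.

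Some restriction on $\alpha$ is necessary when $d_*$ is replaced by $d_\Omega$. Take $\beta=2$, $\alpha=1/3$, $\tau=1/4>\tau_*$, $\mathcal A=0$, and an interval with $\mu_j=3j^2/2$. Then $d_\Omega=2/15$. At $d=d_\Omega$ the matrix $F(\mu_1)$ has eigenvalues $0$ and $7/10$, so a positive eigenvalue persists for slightly larger $d$.

Finally, we consider parameters at which stationary structures may exist. Let $1<\alpha<2$ and $\tau>\beta/\sin^2\theta$, and let $d>0$ be arbitrary. Constants may now depend on the data. Equation (17) reads

$$Z(\partial)u'+\mathcal E'(u)=f,\qquad Z(s)=s^{\alpha-1}\Big(\tau-\frac\beta{b(s^\alpha+b)}\Big)\quad\text{on the mode }\mu .$$

Put $c_2=(\tau-\beta/\sin^2\theta)\sin\theta>0$. By (13), for $\omega>0$,

$$\operatorname{Re}Z(i\omega)=\frac{\operatorname{Im}H}\omega\ge c_2\omega^{\alpha-1}\ge c_2\operatorname{Re}\frac{i\omega}{1+i\omega}.$$

Let $w=(1+\partial)^{-1}u$, so that $u'=w'+w''$. The Lemma, applied to $Z(s)-c_2s/(1+s)$, gives

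$$\int_{-1}^T(Z(\partial)u',u')\,dt\ge c_2\int_{-1}^T(w'',w'+w'')\,dt\ge c_2\int_{-1}^T\|w''\|^2dt .$$

Next, $f'$ is bounded in $L^1(0,\infty;X)$, uniformly in $J$. This follows term by term from (16) and (17):

- The derivative of $\partial^\alpha p$ is $O((1+t)^{-\alpha})$.
- We have $(v^{\rm lin})'=-BR(t)v_0+E_{\alpha,1}(-t^\alpha B)v_1$, whose norm is at most $C(k(t)+(1+t)^{-\alpha})$.
- The integral in (17) has derivative $-R(t)u_0+\int_{-1}^0R(t-\xi)p'(\xi)\,d\xi$.

Testing the equation with $u'$ and integrating $(f,u')$ by parts therefore gives

$$\mathcal E(u(T))+c_2\int_0^T\|w''\|^2dt\le C+C\sup_{0\le t\le T}\|u(t)\| .$$

By coercivity $u$ is bounded in $V$, and by (15) so is $v$. Passing to the Galerkin limit, we obtain a unique global bounded solution with $w''\in L^2(0,\infty;X)$.

In (15), the operators $K(t):X^2\to V^2$ are compact and integrable in operator norm. Also $\mathcal F(y)$ is bounded in $X^2$, and $y^{\rm lin}\to0$ in $V^2$. So $y$ is uniformly continuous and has precompact range in $V^2$.

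Every sequence $t_n\to\infty$ thus has a subsequence along which $y(t_n+\cdot)$ converges locally uniformly on $\mathbb R$. Call the limit $(u_\infty,v_\infty)$. The corresponding limit $w_\infty$ is bounded and satisfies $w_\infty''=0$, so it is constant in time. Then $u_\infty=w_\infty+w_\infty'$ is constant in time too.

Now pass to the limit in (15), using $\int_0^\infty K\,dt=\mathcal B^{-1}$. The second component gives $v_\infty=\beta B^{-1}u_\infty$, and the first gives $\mathcal E'(u_\infty)=0$. We have proved the following.

**Theorem 2.** *Let $1<\alpha<2$ and $\tau\sin^2(\alpha\pi/2)>\beta$. For all $d>0$, $\mathcal A$ and $\Omega$, and all data in $H^1(\Omega)$, the solution is global and bounded in $H^1(\Omega)$. Its distance in $H^1(\Omega)$ from the set of stationary solutions tends to zero. For $\alpha\ge\alpha_c$ the hypothesis is exactly $\tau>\tau_*$.*

## 5. Conclusion

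The linear instability domain of the homogeneous equations in [1] reaches up to $\tau_1/\tau_2=\tau_*(\alpha,\beta)$. We have shown that above this level, and for $l/L>\sqrt\beta-\sqrt{\beta-1}$, the system has no sustained oscillations or patterns of any amplitude. Neither bound can be lowered without losing global stability for some $\mathcal A$ and $\Omega$. For $\alpha\ne1$, nontrivial solutions relax exactly like $t^{-\alpha}$, or like $t^{1-\alpha}$ when $\alpha>1$ and the initial velocity is nonzero.

For the value $\beta=2$ used in [1], the formulas give $d_*=3-2\sqrt2$, $\alpha_c\approx1.39$ and $\alpha_1<0.8$. The sharp result for a fixed region thus covers both orders displayed in the simulations there. The thresholds are $\tau_*\approx0.544$ at $\alpha=0.8$ and $\tau_*\approx20.9$ at $\alpha=1.8$.

We have not decided global stability on the boundary of the domain, or in a fixed region with $\alpha<\alpha_1$ and $d_\Omega<d\le d_*$. Nor have we determined which individual values of $\mathcal A$ remain globally stable when other values are unstable.
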